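\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Id}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Riesz projectors for the $\F$-functional calculus\\
without the $\F$-resolvent equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\F$-functional calculus for commuting operators comes from the integral
form of the Fueter-Sce theorem. Colombo, De Martino and Sabadini proved that in
every odd dimension it generates projectors, by integrating a long resolvent
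equation and invoking the monogenic functional calculus. We give a short proof
that needs neither tool: after the classical Riesz decomposition of the operator
$T^2$, the relevant integral is a residue at infinity. The proof shows that the
projectors are those of the $S$-functional calculus, and it extends from vector
operators to paravector operators.
\end{abstract}

\maketitle

\section{\bf Introduction}

For $n$ odd, the Fueter-Sce theorem says that the power $\Delta^{(n-1)/2}$ of
the Laplacian of $\R^{n+1}$ turns slice hyperholomorphic functions into
monogenic functions. Applied to the slice hyperholomorphic Cauchy formula, it
yields an integral transform. The Cauchy formula is the basis of the
$S$-functional calculus, and the transform is the basis of the $\F$-functional
calculus, introduced in \cite{CSS}. Both are defined on the $S$-spectrum; see
the book \cite{CGK} for the quaternionic theory.

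\medskip
A basic question about a functional calculus is whether an isolated part of the
spectrum gives rise to a projector. For the Riesz-Dunford calculus one answers
it by integrating the resolvent equation over two nested contours. This scheme
was carried over to the $S$-functional calculus in \cite{ACGS}, to the
$\F$-functional calculus with $n=3$ in \cite{CG}, and to the $\F$-functional
calculus with any odd $n>3$ in \cite{CDS}. It has since been used for the
harmonic, polyanalytic and biharmonic calculi \cite{CDPS,DP,CDM}, each time with
a new resolvent equation. We first recall the operators involved.

\subsection{The $S$-resolvent and the $\F$-resolvent operators}

Let $n\geq3$ be odd and set $h=(n-1)/2$. Let $\R_n$ be the real Clifford algebra
with anticommuting generators $e_1,\dots,e_n$, $e_\ell^2=-1$. We identify
$\R^{n+1}$ with the paravectors $s=s_0+\sum_\ell s_\ell e_\ell$. Given a real
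Banach space $V$, we put $V_n=V\otimes\R_n$ and $\B(V_n)=\B(V)\otimes\R_n$.
Clifford numbers act on $V_n$ by left multiplication and commute with $\B(V)$.

Throughout, $T=T_0+e_1T_1+\dots+e_nT_n$ is a paravector operator whose
components $T_\ell\in\B(V)$ commute. It is a \emph{vector operator} if $T_0=0$.
With $\overline T=T_0-e_1T_1-\dots-e_nT_n$ we have
\[
T+\overline T=2T_0,\qquad T\overline T=\overline TT=T_0^2+\dots+T_n^2 .
\]
The $\F$-spectrum $\sigma_\F(T)$, which is the commutative form of the
$S$-spectrum, consists of the $s\in\R^{n+1}$ for which the inverse
\[
\Q_s(T)=(s^2\Id-2sT_0+T\overline T)^{-1}
\]
does not exist in $\B(V_n)$. For all other $s$ one defines
\begin{align*}
S_L^{-1}(s,T)&=(s\Id-\overline T)\Q_s(T), &
\F_n^L(s,T)&=\gamma_n(s\Id-\overline T)\Q_s(T)^{h+1},\\
S_R^{-1}(s,T)&=\Q_s(T)(s\Id-\overline T), &
\F_n^R(s,T)&=\gamma_n\Q_s(T)^{h+1}(s\Id-\overline T),
\end{align*}
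where $\gamma_n=(-1)^h4^h(h!)^2$.

\subsection{Outline of the main results}

Let $T$ be a vector operator whose components have real spectrum, and let $G$ be
an admissible set enclosing an isolated part of $\sigma_\F(T)$. The main theorem
of \cite{CDS}, Theorem 7.2 there, asserts that
\[
\check P=\frac1{2\pi\gamma_n}\int_{\partial(G\cap\C_I)}\F_n^L(s,T)\,ds_I\,s^{n-1}
\]
is a projector, and that the right $\F$-resolvent operator gives the same
$\check P$. The proof in \cite{CDS} derives the $\F$-resolvent equation,
rewrites it in two ways according to the parity of $h$, and integrates it twice.
The unwanted terms are then removed by a vanishing lemma that rests on the
monogenic functional calculus.

Our proof computes the integral instead. It has two steps.
\begin{itemize}
\item[(I)] For a vector operator, $\Q_s(T)=(s^2\Id-T^2)^{-1}$ is the ordinary
resolvent of $T^2$ at the point $s^2$. The splitting of $\sigma_\F(T)$ splits
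the ordinary spectrum of $T^2$, and so decomposes the space into two summands.
\item[(II)] On one summand the integrand is holomorphic inside the contour, and
the integral is zero. On the other it is holomorphic outside the contour and
behaves like $\gamma_ns^{-1}$ at infinity, so $\check P$ is the identity there.
\end{itemize}
The dimension $n$ enters only as an exponent.

Section \ref{sec:prel} fixes the notation and states the two textbook results
that we use. Section \ref{sec:vector} contains the whole proof. It also shows
that $\check P$ is the Riesz projector of the $S$-functional calculus, and that
the hypothesis of real spectra cannot be dropped. In Section \ref{sec:para} we
remove the assumption $T_0=0$. The Appendix, which is not needed for the
projectors, gives a short derivation of the $\F$-resolvent equation of
\cite{CDS}.

\medskip
The formula for $\check P$ is due to \cite{CG,CDS}, and the tools used here are
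classical. Treating quaternionic or Clifford operators through an associated
complex operator is a known method; see Gantner \cite{Ga} and Vasilescu
\cite{Va}. Studying commuting operators with real spectra through sums of
squares goes back at least to McIntosh and Pryde \cite{MP}. Our contribution is
the observation that these ideas evaluate $\check P$ directly.

\section{\bf Preliminary material}\label{sec:prel}

Let $\mathbb S$ be the unit sphere in the span of $e_1,\dots,e_n$. For
$I\in\mathbb S$ we have $I^2=-1$, and we write $\C_I=\R+I\R$ and $ds_I=-I\,ds$.
A subset of $\R^{n+1}$ is axially symmetric if, together with $s=u+Iv$, it
contains the sphere $[s]=\{u+Jv: J\in\mathbb S\}$.

\begin{definition}
Let $\sigma_\F(T)=\sigma_1\cup\sigma_2$ with
$\operatorname{dist}(\sigma_1,\sigma_2)>0$. A bounded, axially symmetric open
set $G$ is \emph{admissible for $\sigma_1$} if $\sigma_1\subset G$,
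$\overline G\cap\sigma_2=\emptyset$, and $\partial(G\cap\C_I)$ consists of
finitely many disjoint rectifiable Jordan curves. As usual, these are oriented
so that the boundary has winding number $1$ on $G\cap\C_I$ and $0$ outside its
closure.
\end{definition}

Let $V_\C$ be the complexification of $V$, so that
$\B(V_\C)=\B(V)\oplus i\B(V)$. The spectrum $\sigma(X)$ of $X\in\B(V)$ is, as
usual, its spectrum on $V_\C$. For $I\in\mathbb S$ the map
\[
j_I:\B(V_\C)\to\B(V_n),\qquad j_I(X+iY)=X+IY\quad(X,Y\in\B(V)),
\]
is a continuous unital homomorphism of real algebras. A basis of $\R_n$ as a
left vector space over $\C_I$ exhibits $V_n$ as a direct sum of copies of
$V_\C$, on which $j_I(Z)$ acts as $Z\oplus\dots\oplus Z$. Hence $j_I(Z)$ is
invertible if and only if $Z$ is. Put
\[
q(z)=z^2\Id-2zT_0+T\overline T\in\B(V_\C),\qquad
K=\{z\in\C: q(z)\text{ is not invertible}\}.
\]
If we identify $z=u+iv$ with $s=u+Iv$, then $K$ is $\sigma_\F(T)\cap\C_I$, and
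\begin{equation}\label{eq:transfer}
\Q_s(T)=j_I\big(q(z)^{-1}\big)\qquad\text{for }z\notin K .
\end{equation}
The set $K$ is closed, and it is bounded because $z^{-2}q(z)\to\Id$ at infinity.
It is invariant under complex conjugation because the conjugation
$X+iY\mapsto X-iY$ takes $q(z)$ to $q(\bar z)$.

Let $G$ be admissible for $\sigma_1$. By axial symmetry, $G\cap\C_I$ corresponds
to a set $D\subset\C$ which is invariant under conjugation and does not depend
on $I$. The sets $\sigma_1\cap\C_I$ and $\sigma_2\cap\C_I$ correspond to
\[
K_1=K\cap D,\qquad K_2=K\setminus\overline D .
\]
Thus $K$ is the disjoint union of the compact sets $K_1$ and $K_2$. Both are
invariant under conjugation, and they depend neither on $I$ nor on $G$.

\medskip
Apart from Cauchy's theorem we need only the following two facts; see
\cite[Section VII.3]{DS} and \cite[Chapter 11]{Ru}, respectively.

\begin{theorem}[Riesz decomposition]\label{thm:riesz}
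Let $N\in\B(V_\C)$, and let $\sigma(N)$ be the disjoint union of compact sets
$\Sigma_1,\Sigma_2$. Let $\Gamma_j$ be a contour winding once around $\Sigma_j$
and not around the other set. Then
\[
E_j=\frac1{2\pi i}\int_{\Gamma_j}(w\Id-N)^{-1}dw,\qquad j=1,2,
\]
are projectors with $E_1+E_2=\Id$. They commute with every bounded operator
commuting with $N$, and the restriction of $N$ to the range of $E_j$ has
spectrum $\Sigma_j$.
\end{theorem}

\begin{theorem}[Gelfand]\label{thm:gelfand}
Let $\mathcal A$ be a maximal commutative subalgebra of $\B(V_\C)$. Then
$\mathcal A$ is closed, contains $\Id$, and contains the inverses of its
invertible elements. For $Z\in\mathcal A$, the spectrum $\sigma(Z)$ is the set
of values $\chi(Z)$, where $\chi$ runs over the characters of $\mathcal A$.
\end{theorem}

We fix such an algebra $\mathcal A$ containing $T_0,\dots,T_n$. If the $T_\ell$
have real spectrum, then all the numbers $\chi(T_\ell)$ are real.

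\section{\bf The Riesz projectors for the $\F$-functional calculus: vector
operators}\label{sec:vector}

We keep the notation of Section \ref{sec:prel} and begin with steps (I) and (II).

\begin{lemma}\label{lem:split}
Let $T$ be a vector operator whose components have real spectrum. Then
$V_\C=W_1\oplus W_2$, where the closed subspaces $W_j$ are invariant under all
the $T_\ell$, depend only on $T,K_1,K_2$, and satisfy
\begin{equation}\label{eq:split}
q(z)|_{W_j}\ \text{ is invertible for every } z\in\C\setminus K_j,\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=T^2=-(T_1^2+\dots+T_n^2)$, so that $q(z)=z^2\Id-N$ and
$K=\{z:z^2\in\sigma(N)\}$. Since $\chi(N)=-\sum_\ell\chi(T_\ell)^2\leq0$ for
every character $\chi$, the set $K$ lies on the imaginary axis. There
$-z=\bar z$, so $K_j=-K_j$. Therefore, if $\Sigma_j=\{z^2:z\in K_j\}$, we have
$z^2\in\Sigma_j$ exactly when $z\in K_j$. In particular $\sigma(N)$ is the
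disjoint union of the compact sets $\Sigma_1$ and $\Sigma_2$. Take for $W_j$ the
range of the projector $E_j$ of Theorem \ref{thm:riesz}.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $V_\C=W_1\oplus W_2$ be a decomposition into closed subspaces, invariant
under the $T_\ell$, for which \eqref{eq:split} holds. Let $E$ be the projector
onto $W_1$ along $W_2$. Then, for every integer $k\geq1$,
\begin{equation}\label{eq:moments}
\frac1{2\pi i}\int_{\partial D}z^mq(z)^{-k}\,dz=
\begin{cases}0,&0\leq m\leq 2k-2,\\ E,&m=2k-1.\end{cases}
\end{equation}
Moreover $E\in\B(V)$.
\end{lemma}

\begin{proof}
Restricted to $W_2$, the integrand extends holomorphically to
$\C\setminus K_2$, which contains $\overline D$. So the integral vanishes on
$W_2$.

Restricted to $W_1$, it extends holomorphically to $\C\setminus K_1$. Since
$K_1\subset D$, we may replace $\partial D$ by any large circle $|z|=r$. On this
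circle
\[
z^mq(z)^{-k}=z^{m-2k}\big(\Id+O(1/r)\big).
\]
Letting $r\to\infty$, we find that on $W_1$ the left side of \eqref{eq:moments}
is zero if $m\leq2k-2$ and is the identity if $m=2k-1$. This proves
\eqref{eq:moments}.

Finally, conjugate \eqref{eq:moments} with $m=2k-1$. The conjugate of $q(z)$ is
$q(\bar z)$, and $z\mapsto\bar z$ maps $\partial D$ onto itself with the
opposite orientation, which compensates for the change of sign of $i$. Hence $E$
equals its conjugate, that is, $E\in\B(V)$.
\end{proof}

\begin{theorem}[The Riesz projectors]\label{thm:main}
Let $n\geq3$ be odd, and let $T=e_1T_1+\dots+e_nT_n$ have commuting components
with real spectrum. Suppose that $\sigma_\F(T)=\sigma_1\cup\sigma_2$ with
$\operatorname{dist}(\sigma_1,\sigma_2)>0$, and let $G_1,G_2$ be admissible for
$\sigma_1$. Then, for every $I\in\mathbb S$,
\begin{equation}\label{eq:main}
\check P:=\frac1{2\pi\gamma_n}\int_{\partial(G_1\cap\C_I)}\F_n^L(p,T)\,dp_I\,p^{n-1}
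=\frac1{2\pi\gamma_n}\int_{\partial(G_2\cap\C_I)}s^{n-1}\,ds_I\,\F_n^R(s,T),
\end{equation}
and $\check P^2=\check P$. The projector $\check P$ does not depend on
$I,G_1,G_2$, commutes with $T$, and is equal to the Riesz projector of the
$S$-functional calculus:
\begin{equation}\label{eq:S}
\check P=\frac1{2\pi}\int_{\partial(G_1\cap\C_I)}S_L^{-1}(s,T)\,ds_I .
\end{equation}
\end{theorem}

\begin{proof}
Let $E$ be the projector of Lemma \ref{lem:moments} for the decomposition of
Lemma \ref{lem:split}. Let $G$ be either $G_1$ or $G_2$, let $k\geq1$, and set
\[
M_m=\frac1{2\pi}\int_{\partial(G\cap\C_I)}s^m\Q_s(T)^k\,ds_I .
\]
We apply $j_I$ to \eqref{eq:moments}. Using \eqref{eq:transfer} and $j_I(E)=E$,
we get $M_{2k-2}=0$ and $M_{2k-1}=E$. Since $s$, $ds_I$ and $\Q_s(T)$ commute
with each other, it follows that
\begin{align*}
\frac1{2\pi}\int_{\partial(G\cap\C_I)}(s\Id-\overline T)\Q_s(T)^k\,ds_I\,s^{2k-2}
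&=M_{2k-1}-\overline T\,M_{2k-2}=E,\\
\frac1{2\pi}\int_{\partial(G\cap\C_I)}s^{2k-2}\,ds_I\,\Q_s(T)^k(s\Id-\overline T)
&=M_{2k-1}-M_{2k-2}\,\overline T=E.
\end{align*}
For $k=h+1$ we have $2k-2=n-1$, so both expressions in \eqref{eq:main} are equal
to the projector $E$. The choice $k=1$ gives \eqref{eq:S}. By construction $E$
is independent of $I$ and $G$ and commutes with the $T_\ell$. As an element of
$\B(V)$ it also commutes with the $e_\ell$, and hence with $T$.
\end{proof}

\begin{remark}
In \cite[Theorem 7.2]{CDS} one assumes $\sigma_1\subset G_1$,
$\overline{G_1}\subset G_2$ and $\operatorname{dist}(G_2,\sigma_2)>0$. Both sets
are then admissible for $\sigma_1$, so Theorem \ref{thm:main} contains that
result. The nesting of $G_1$ and $G_2$ is not needed.
\end{remark}

\begin{remark}
The hypothesis of real spectra cannot be omitted. Let $V=\R^2$ and $T=e_1T_1$,
where $T_1$ is the rotation by $\pi/2$. Then $T^2=\Id$, $q(z)=(z^2-1)\Id$ and
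$\sigma_\F(T)=\{1,-1\}$. Let $G_1$ be the ball of radius $1/2$ centered at $1$.
The substitution $w=z^2$ gives
\[
\operatorname*{Res}_{z=1}\frac{z^m}{(z^2-1)^{h+1}}=\frac12\binom{(m-1)/2}{h}.
\]
Taking $m=2h+1$ and $m=2h$, we obtain
\[
\check P=\tfrac12(\Id+cT),\qquad
c=\binom{h-1/2}{h}=\prod_{j=1}^h\Big(1-\frac1{2j}\Big)\in(0,1).
\]
Thus $\check P^2-\check P=\frac14(c^2-1)\Id\neq0$.
\end{remark}

\section{\bf The Riesz projectors for the $\F$-functional calculus: paravector
operators}\label{sec:para}

The condition $T_0=0$ was used only in Lemma \ref{lem:split}. To remove it we
replace $T^2$ by another complex operator whose spectrum distinguishes the
spheres of $\sigma_\F(T)$.

\begin{theorem}
Theorem \ref{thm:main} holds for every paravector operator
$T=T_0+e_1T_1+\dots+e_nT_n$ whose components commute and have real spectrum.
\end{theorem}

\begin{proof}
It suffices to extend Lemma \ref{lem:split} to such $T$. For a character $\chi$
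of $\mathcal A$ set
\[
z_\chi=\chi(T_0)+i\big(\chi(T_1)^2+\dots+\chi(T_n)^2\big)^{1/2}.
\]
Then $\chi(q(z))=(z-z_\chi)(z-\bar z_\chi)$, so by Theorem \ref{thm:gelfand} the
set $K$ consists of the points $z_\chi$ and $\bar z_\chi$. Put
\[
N=T_0+iT\overline T\in\mathcal A,\qquad \varphi(z)=\operatorname{Re}z+i|z|^2 .
\]
We have $\chi(N)=\varphi(z_\chi)$, and $\varphi(z)=\varphi(z')$ exactly when
$z'\in\{z,\bar z\}$. Since $K_1$ and $K_2$ are invariant under conjugation,
$\sigma(N)$ is the disjoint union of the compact sets $\Sigma_j=\varphi(K_j)$.
Let $E_j$ be the projectors of Theorem \ref{thm:riesz}, and let $W_j$ be their
ranges, which are invariant under the $T_\ell$.

The integral defining $E_j$ shows that $E_j\in\mathcal A$, and that $\chi(E_j)$
is $1$ if $z_\chi\in K_j$ and $0$ otherwise. Let $z\notin K_j$. The value of
$\chi$ at
\[
Z=q(z)E_j+\Id-E_j
\]
is $(z-z_\chi)(z-\bar z_\chi)\neq0$ if $z_\chi\in K_j$, and is $1$ otherwise.
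Hence $Z$ is invertible. As $Z$ is the direct sum of $q(z)|_{W_j}$ and the
identity of the other summand, \eqref{eq:split} follows.
\end{proof}

\section{\bf Appendix: the $\F$-resolvent equation}

For completeness we prove the general $\F$-resolvent equation
\cite[Lemma 5.1]{CDS}. The cancellation behind it is the one found there. The
proof becomes short if we invert the map $X\mapsto Xp-sX$ only once, at the end.
Special cases of the inversion formula \eqref{eq:sylv} appear in
\cite{CDS,CDM}. We abbreviate
\[
R=S_R^{-1}(s,T),\qquad L=S_L^{-1}(p,T),\qquad \Q_s=\Q_s(T),\qquad \Q_p=\Q_p(T).
\]

\begin{theorem}[The $\F$-resolvent equation]
Let $n\geq3$ be odd, let $T$ be a paravector operator with commuting components,
and let $s,p\in\R^{n+1}\setminus\sigma_\F(T)$ with $p\notin[s]$. Set
$Y=\F_n^R(s,T)-\F_n^L(p,T)$. Then
\begin{multline*}
\F_n^R(s,T)L+R\,\F_n^L(p,T)
+\gamma_n\Big[\sum_{j=1}^{h-1}\Q_s^{h-j}RL\,\Q_p^{j}
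+\sum_{j=0}^{h-1}\Q_s^{h-j}\Q_p^{j+1}\Big]\\
=(Yp-\bar sY)(p^2-2s_0p+|s|^2)^{-1}.
\end{multline*}
\end{theorem}

\begin{proof}
For $X\in\B(V_n)$ put $\delta(X)=Xp-sX$. Expanding, we find
\begin{equation}\label{eq:sylv}
\delta(X)p-\bar s\,\delta(X)=X(p^2-2s_0p+|s|^2),
\end{equation}
and the last factor is invertible because $p\notin[s]$. Since
$\F_n^R(s,T)=\gamma_n\Q_s^hR$ and $\F_n^L(p,T)=\gamma_nL\Q_p^h$, the left side
of the equation to be proved is $\gamma_n\Lambda$, where
\[
\Lambda=\sum_{j=0}^{h}\Q_s^{h-j}RL\,\Q_p^{j}+\sum_{j=0}^{h-1}\Q_s^{h-j}\Q_p^{j+1}.
\]
By \eqref{eq:sylv} it is enough to show that $\gamma_n\delta(\Lambda)=Y$. The
definitions give $sR-RT=\Id$ and $Lp-TL=\Id$. Therefore
\begin{align*}
\delta(RL)&=R(\Id+TL)-(\Id+RT)L=R-L,\\
\delta(\Q_s\Q_p)&=\Q_s(p-s)\Q_p=\Q_sL-R\Q_p .
\end{align*}
Moreover $\delta(\Q_sX)=\Q_s\delta(X)$ and $\delta(X\Q_p)=\delta(X)\Q_p$. With
$a_j=\Q_s^{h-j}R\,\Q_p^j$ and $b_j=\Q_s^{h-j}L\,\Q_p^j$ we obtain
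\[
\delta(\Lambda)=\sum_{j=0}^h(a_j-b_j)+\sum_{j=0}^{h-1}(b_j-a_{j+1})
=a_0-b_h=\gamma_n^{-1}Y. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGS} D. Alpay, F. Colombo, J. Gantner, I. Sabadini,
\emph{A new resolvent equation for the $S$-functional calculus},
J. Geom. Anal. 25 (2015); arXiv:1310.7626.

\bibitem{CDM} F. Colombo, A. De Martino, J. Marques Da Costa,
\emph{The resolvent equations for the harmonic and bi-harmonic functional
calculi in dimension five}, arXiv:2603.15349 (2026).

\bibitem{CDPS} F. Colombo, A. De Martino, S. Pinton, I. Sabadini,
\emph{Axially harmonic functions and the harmonic functional calculus on the
$S$-spectrum}, arXiv:2205.08162 (2022).

\bibitem{CDS} F. Colombo, A. De Martino, I. Sabadini,
\emph{The $\F$-resolvent equation and Riesz projectors for the $\F$-functional
calculus}, arXiv:2112.04830 (2021). Our numbering refers to this preprint.
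Published in 2023 as two articles, one with the same title and one entitled
\emph{Towards a general $\F$-resolvent equation and Riesz projectors}.

\bibitem{CG} F. Colombo, J. Gantner,
\emph{Formulations of the $F$-functional calculus and some consequences},
Proc. Roy. Soc. Edinburgh Sect. A 146 (2016); arXiv:1403.3775.

\bibitem{CGK} F. Colombo, J. Gantner, D. P. Kimsey,
\emph{Spectral Theory on the $S$-Spectrum for Quaternionic Operators},
Operator Theory: Advances and Applications 270, Birkh\"auser, 2018.

\bibitem{CSS} F. Colombo, I. Sabadini, F. Sommen,
\emph{The Fueter mapping theorem in integral form and the $\F$-functional
calculus}, Math. Methods Appl. Sci. 33 (2010).

\bibitem{DP} A. De Martino, S. Pinton,
\emph{Properties of a polyanalytic functional calculus on the $S$-spectrum},
arXiv:2211.09506 (2022).

\bibitem{DS} N. Dunford, J. T. Schwartz,
\emph{Linear Operators, Part I: General Theory}, Interscience, 1958.

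\bibitem{Ga} J. Gantner,
\emph{Operator theory on one-sided quaternion linear spaces: intrinsic
$S$-functional calculus and spectral operators},
Mem. Amer. Math. Soc. 267 (2020).

\bibitem{MP} A. McIntosh, A. Pryde,
\emph{A functional calculus for several commuting operators},
Indiana Univ. Math. J. 36 (1987).

\bibitem{Ru} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Va} F.-H. Vasilescu,
\emph{Spectrum and analytic functional calculus for Clifford operators via stem
functions}, arXiv:2008.07161 (2020).

\end{thebibliography}

\end{document}
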